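# Removable singularities of analytic sets, and polynomial hulls of sets of finite length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a closed positive current of bidimension $(p,p)$, or a $p$-dimensional analytic set, extends across a closed $\mathcal H^{2p}$-null subset of any complex manifold exactly when a topological obstruction vanishes. For polynomial hulls we show that the corresponding principle fails at the smallest possible size: there is a Cantor set of finite length in $\mathbb C^n$, $n\ge2$, whose hull contains a ball. We also construct a compact set of finite length in $\mathbb C^2$ whose hull is nontrivial but contains no analytic disc.

## 1. Introduction

How large must a set be before a complex analytic object can end on it? We study this question for analytic sets and for polynomial hulls. We write $\mathcal H^s$ for Hausdorff measure and call $\mathcal H^1$ *length*. The symbol $H_c^*$ denotes Čech cohomology with compact supports, with real coefficients unless stated otherwise.

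### Analytic sets and currents

Let $\Sigma$ be a closed subset of a complex manifold $M$ of dimension $n$, and let $1\le p<n$. If $\mathcal H^{2p-1}(\Sigma)=0$, then $\Sigma$ is removable for analytic sets of pure dimension $p$ (Shiffman [Sh]) and for closed positive currents of bidimension $(p,p)$ (Harvey [H]).

Stout [S, Theorem 3.8.18] found that, for curves, a topological hypothesis gains a whole dimension. Chirka [C] extended this to all $p$. He proved that a bounded relatively closed subset $\Sigma$ of a domain $D\subset\mathbb C^n$ is removable for analytic sets if $\mathcal H^{2p}(\Sigma)=0$, if $H_c^{2p-1}(\Sigma;\mathbb Z)=0$, and if $\Sigma$ misses the polynomial hull of $\overline\Sigma\cap\partial D$ (the rational hull suffices). He asked whether the hull condition can be relaxed, and whether removability propagates along topological manifolds.

A closed current $T$ of dimension $2p$ on $M\setminus\Sigma$ defines a linear functional on the middle term of the exact sequence
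$$H_c^{2p-1}(\Sigma)\xrightarrow{\ \delta\ }H_c^{2p}(M\setminus\Sigma)\longrightarrow H_c^{2p}(M).$$
Define its *topological boundary* by $bT=T\circ\delta$.

**Theorem A.** *Suppose $\mathcal H^{2p}(\Sigma)=0$. A closed positive current $T$ of bidimension $(p,p)$ on $M\setminus\Sigma$ extends to a closed positive current on $M$ if and only if $bT=0$. A closed analytic subset $A\subset M\setminus\Sigma$ of pure dimension $p$ has analytic closure if and only if $b[A]=0$.*

No mass bound, convexity condition or Stein hypothesis is needed.

**Corollary.** *Suppose $\mathcal H^{2p}(\Sigma)=0$, and let $A,A_1,A_2$ be closed analytic subsets of $M\setminus\Sigma$ of pure dimension $p$.*

1. *If $H_c^{2p-1}(\Sigma)=0$, then $\overline A$ is analytic.*
2. *If $\Sigma$ is a connected topological $(2p-1)$-manifold and $\overline A$ is analytic (possibly empty) near one point of $\Sigma$, then $\overline A$ is analytic.*
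3. *Let $\Sigma$ be such a manifold. Suppose $A_1,A_2$ have locally finite volume near $\Sigma$, have no common irreducible component, and neither has analytic closure. Then $A_1\cup\Sigma\cup A_2$ is analytic.*

Parts 1 and 2 answer Chirka's two questions. Part 3 is only a partial answer to the gluing question of [C, §7], because it assumes finite volume.

The measure hypothesis is sharp. By Uy's theorem [U], a planar Cantor set of positive area is the singular set of a nonconstant bounded Lipschitz function that is holomorphic elsewhere. The graph over that set is a nonremovable Cantor set of finite $\mathcal H^2$ measure.

### Polynomial hulls

For compact $X\subset\mathbb C^n$, let $\widehat X$ be its polynomial hull. Work of Wermer [W1], Bishop and Stolzenberg [St2] led to Alexander's theorem [A1]: if $X$ lies in a *connected* compact set of finite length, then $\widehat X\setminus X$ is an analytic curve or is empty. Dinh and Lawrence obtained the same conclusion for sets of finite length that have geometric tangent lines almost everywhere, or that lie in a strictly convex boundary [D, DL]. Alexander [A2] showed that for a general set of finite length, $\widehat X\setminus X$ need not be an analytic set.

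To my knowledge, three basic questions about sets of finite length remained open. Must the hull be thin? Must a nontrivial hull contain an analytic disc? Must a totally disconnected set be polynomially convex? All three answers are negative.

**Theorem B.** *For every $n\ge2$ there is a Cantor set of finite length in $\mathbb C^n$ whose polynomial hull contains a ball.*

*Moreover, let $K\subset\mathbb C^n$ be any nonempty compact set of finite length, and let $\varepsilon>0$. There is a Cantor set $X$ in the $\varepsilon$-neighbourhood of $K$ with $\mathcal H^1(X\setminus K)<\varepsilon$ and $\widehat K\subset\widehat X$.*

**Theorem C.** *There is a compact set $X\subset\mathbb C^2$ of finite length such that $\widehat X\ne X$ and $\widehat X$ contains no nonconstant analytic disc.*

Finite length is optimal in both theorems, since compact sets of zero length are polynomially convex [S].

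Cantor sets with nontrivial hull go back to Rudin [Ru], and ones whose hull has interior to Vitushkin [V]. The smallest previous examples I know are Jöricke's [J1], of Hausdorff dimension one. Hulls without discs were constructed by Stolzenberg [St1] and Wermer [W2].

By Theorem A, the complement of the Cantor set in Theorem B carries no nonzero closed positive current of bidimension $(1,1)$ with bounded support. In particular, no analytic curve has its boundary in that set. So for totally disconnected sets the threshold is $\mathcal H^2$ for analytic curves, but $\mathcal H^1$ for hulls.

## 2. Proof of Theorem A

By exactness, $bT=0$ is equivalent to
$$\langle T,d\psi\rangle=0\quad\text{for every test $(2p-1)$-form $\psi$ on $M$ with $d\psi=0$ near $\Sigma$.}\tag{1}$$
This holds whenever $T$ has a closed extension, which proves necessity. Condition (1) passes to open subsets of $M$, so for sufficiency we may work in a chart. Write $dy$ for the Euclidean volume form. The first lemma is standard.

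**Lemma 1.** *Let $T$ be a closed current of order zero and dimension $m\ge2$ on an open set $V$. Let $F:V\to\mathbb R^m$ be smooth, and let $E\subset\mathbb R^m$ be compact of measure zero. Then the restriction of the measure $T\wedge F^*dy$ to $F^{-1}(E)$ is zero.*

*Proof.* Take smooth functions $0\le g_k\le1$, supported in a fixed ball, with $g_k\to1_E$ pointwise. The gradients of their Newtonian potentials give smooth forms $\beta_k$ with $d\beta_k=g_k\,dy$. By Hölder's inequality, $\beta_k\to0$ uniformly. For every test function $\chi$ on $V$,
$$\langle T,\chi F^*(g_k\,dy)\rangle=-\langle T,d\chi\wedge F^*\beta_k\rangle\to0.$$
Apply dominated convergence to the left side. ∎

**Lemma 2.** *If $T$ is as in Theorem A and satisfies (1), then $T$ has locally finite mass near $\Sigma$.*

*Proof.* Work near $0\in\Sigma$. Almost every linear map $\pi:\mathbb C^n\to\mathbb C^p$ is surjective and has no zero on $\Sigma\setminus\{0\}$. To see this, fix all columns of $\pi$ except the $j$th. If $\pi(x)=0$ for some $x\in\Sigma$ with $x_j\ne0$, then the $j$th column lies in a fixed smooth image of $\Sigma\cap\{x_j\ne0\}$. That image is null in $\mathbb C^p$, and Fubini's theorem applies.

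Fix such a $\pi$, and take linear coordinates $(z',z'')$ with $z'=\pi$. Choose a cutoff $\chi(z'')\ge0$ with small support, equal to $1$ near $0$. Then choose a small open cube $Q\ni0$ in $\mathbb C^p$ such that $\overline Q\times\operatorname{supp}d\chi$ misses $\Sigma$. The set
$$E=\pi\big(\Sigma\cap(\overline Q\times\operatorname{supp}\chi)\big)$$
is compact and null. Fix $g_0\in C_c^\infty(Q\setminus E)$ with integral $1$.

Let $g\in C_c^\infty(Q\setminus E)$ with $0\le g\le1$, and put $c=\int g$. The usual proof of the compactly supported Poincaré lemma, integrating one variable at a time, gives a test form $\beta$ on $Q$ with
$$d\beta=(g-cg_0)\,dy,\qquad \|\beta\|_\infty\le C,$$
where $C$ is independent of $g$. The form $\chi\,\pi^*\beta$ is closed near $\Sigma$. By (1),
$$\langle T,\chi\,\pi^*(g\,dy)\rangle=c\,\langle T,\chi\,\pi^*(g_0\,dy)\rangle-\langle T,d\chi\wedge\pi^*\beta\rangle.$$
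The forms on the right are uniformly bounded and supported in a fixed compact set disjoint from $\Sigma$. So the left side is bounded independently of $g$.

Let $g$ increase to $1_{Q\setminus E}$ and apply Lemma 1. It follows that the positive measure $T\wedge\pi^*dy$ is finite near $0$.

As $\pi$ runs through a dense set, the forms $\pi^*dy$ span the constant real $(p,p)$-forms. Hence the $p$th power of the Euclidean Kähler form is a finite linear combination of them. The trace measure of $T$, which controls its mass, is therefore finite near $0$. ∎

**Lemma 3.** *Suppose $\mathcal H^{2p}(\Sigma)=0$. Let $T$ be a closed current of order zero and dimension $2p$ on $M\setminus\Sigma$, with locally finite mass near $\Sigma$. If (1) holds, then the extension of $T$ by zero is closed.*

*Proof.* It suffices to test against $d\psi$, where $\psi=f\,dx_I$ in real coordinates, $f$ is a real test function and $|I|=2p-1$. Put $F=(f,x_I)$, so that $d\psi=F^*dy$. The set $E=F(\Sigma\cap\operatorname{supp}f)$ is compact and null in $\mathbb R^{2p}$.

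Choose smooth $0\le g_k\le1$, vanishing near $E$, with $g_k\to1$ off $E$. Set
$$G_k(y_0,y')=\int_0^{y_0}g_k(t,y')\,dt,\qquad \psi_k=(G_k\circ F)\,dx_I.$$
Then $\psi_k$ is supported in $\operatorname{supp}f$, and $d\psi_k=(g_k\circ F)\,d\psi$ vanishes near $\Sigma$. By (1) and dominated convergence, $T\wedge d\psi$ has integral zero over the complement of $F^{-1}(E)$. By Lemma 1, its integral over $F^{-1}(E)$ is also zero. ∎

Lemmas 2 and 3 prove the statement about currents.

Now suppose $b[A]=0$, and extend $[A]$ by zero. By Siu's theorem [Si], the set where this closed positive current has Lelong number at least $1$ is a closed analytic set. It contains $A$ and lies in $\overline A$, so it equals $\overline A$. Conversely, if $\overline A$ is analytic, then $[\overline A]$ is a closed extension of $[A]$. This proves Theorem A. ∎

*Proof of the Corollary.* Part 1 is immediate.

For part 2, let $U$ be an open set meeting $\Sigma$ in which $\overline A$ is analytic. Since $\Sigma$ is a connected manifold, the map $H_c^{2p-1}(\Sigma\cap U)\to H_c^{2p-1}(\Sigma)$ is onto. Naturality of $\delta$ gives $b[A]=0$.

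In part 3, both $b[A_i]$ are nonzero, so $\Sigma$ is orientable. The fundamental class of an analytic set is integral. Hence $b[A_i]$ takes a nonzero integer value $k_i$ on a generator of $H_c^{2p-1}(\Sigma;\mathbb Z)$.

By Lemma 3, $k_2[A_1]-k_1[A_2]$ is closed on $M$. It is locally rectifiable, of bidimension $(p,p)$, and its support $\overline{A_1\cup A_2}$ is $\mathcal H^{2p+1}$-null. By Harvey and Shiffman [HS], every such current is a holomorphic chain, so this support is analytic. Finally, $\Sigma\subset\overline{A_1}$ by part 2. ∎

## 3. A meromorphic function

Theorems B and C use a function that vanishes on the unit circle once small discs around its poles are removed. Such functions go back to Wolff, Denjoy and Beurling, and similar products occur in Körner [K]. We need a quantitative version.

Let $U_N$ be the set of $N$th roots of unity, $N\ge2$. The principal branch of $v^{1/N}$ is $1$-Lipschitz on $|v-1|\le\frac12$. Therefore
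$$|u^N-1|\le\tfrac12\quad\Longrightarrow\quad \operatorname{dist}(u,U_N)\le|u^N-1|.\tag{2}$$

**Lemma 4.** *For each $\varepsilon>0$ there are a zero-free meromorphic function $f$ on the unit disc $\mathbb D$, and radii $\rho_a>0$ indexed by its poles, with the following properties. Put $f=0$ on $\partial\mathbb D$, and let*
$$G_t=\overline{\mathbb D}\setminus\bigcup_aD(a,t\rho_a),\qquad 0<t\le1.$$

1. *The closed discs $\overline D(a,2\rho_a)$ are pairwise disjoint, locally finite in $\mathbb D$, and contained in $\{1-\varepsilon<|z|<1\}$. Also $\sum\rho_a<\varepsilon$.*
2. *The function $f$ is continuous on $G_t$, and $|f|\le C\rho_a/t$ on $\partial D(a,t\rho_a)$, with $C$ independent of $a$ and $t$.*
3. *The function $f$ is Lipschitz on $G_1$.*

*Proof.* Let $r_k=1-1/k$, take $k_0\ge10$ large, and put
$$f(z)=\prod_{k\ge k_0}\big(1-(z/r_k)^{k^4}\big)^{-1}.$$
Give each of the $k^4$ poles on $|z|=r_k$ the radius $\rho_a=k^{-6}$. Property 1 holds for large $k_0$.

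For $z\in\mathbb D$, let $k=k(z)\ge k_0$ be the least index for which $r_k$ is nearest to $|z|$. Let $d(z)$ be the distance from $z$ to the poles. For $l\ne k$ we have $\big||z|-r_l\big|\ge1/(4l^2)$. Thus
$$|z/r_l|^{l^4}\le e^{-l^2/4}\quad(l>k),\qquad |z/r_l|^{l^4}\ge3\quad(l<k).$$
By (2), $|1-(z/r_k)^{k^4}|\ge d(z)/4$. Consequently
$$|f(z)|\le C\,2^{-k(z)}/d(z).\tag{3}$$
On $G_t\cap\mathbb D$ we have $d(z)\ge tk^{-6}$, and so $|f(z)|\le C'k^{-6}/t$. This gives property 2.

For property 3, take $z,z'\in G_1$ with $|z|\le|z'|$ and $|z|<1$, and let $k=k(z)$. On $D(z,k^{-6}/2)$ the index is at least $k-1$ and $d\ge k^{-6}/2$. So (3) gives $|f|\le C''k^{-6}$ there.

If $|z-z'|\le k^{-6}/4$, Cauchy's estimate gives a uniform Lipschitz bound. Otherwise,
$$|f(z)|+|f(z')|\le2C'k^{-6}\le8C'|z-z'|.\qquad∎$$

We shall use two elementary properties of hulls. First, $K\subset\widehat L$ implies $\widehat K\subset\widehat L$. Second, hulls are *upper semicontinuous*: if $\widehat K$ misses a closed set, then so does the hull of every compact set in a sufficiently small neighbourhood of $K$.

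## 4. Proof of Theorem B

Use the maximum norm on $\mathbb C^n$. Let $B(x,r)$ be the closed polydisc of radius $r$, and put $B=B(0,\frac14)$.

The main step places $B$ in the hull of finitely many circles together with copies of $B$ whose *total size is less than that of $B$*. It pits polynomially many tubes against their exponentially small thickness. A square-root relation between tubes and polydiscs also appears in Jöricke [J2].

**Lemma 5.** *There are a finite union $\Delta\subset B(0,1)$ of closed flat discs, with union of boundary circles $\Gamma$, and maps $\phi_i(x)=x_i+\lambda_ix$ with $\lambda_i>0$, such that*
$$x_i\in\Delta,\qquad \operatorname{dist}(x_i,\Gamma)\to0,\qquad \sum_i\lambda_i\le\tfrac12,$$
*and $B$ lies in the hull of the compact set $Y=\Gamma\cup\bigcup_i\phi_i(B)$.*

*Proof.* Fix $f$ from Lemma 4 with $\varepsilon=\frac14$. Let $N\ge2$ and $t=2^{-N/2}$. Constants below do not depend on $N$. Write points as $(z,w)\in\mathbb C\times\mathbb C^{n-1}$, and put
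$$\Delta=\{(z,z\omega):|z|\le1,\ \omega\in U_N^{\,n-1}\}.$$

Every point of $B$ lies on a curve
$$w_j^N-z^N=c_j\quad(1\le j<n),\qquad |c_j|\le2\cdot4^{-N}.$$
This curve is a finite branched cover of the $z$-plane. By the maximum principle, the point lies in the hull of the part of the curve over $|z|=\frac12$. On that part $|(w_j/z)^N-1|\le2^{1-N}$. By (2), $B$ therefore lies in the hull of the union of the tubes
$$T_\omega=\{|z|=\tfrac12,\ \|w-z\omega\|\le t^2\},\qquad\omega\in U_N^{\,n-1}.$$

Since $f$ has no zeros, every point of $T_\omega$ lies on a graph
$$w=z\omega+f(z)v,\qquad z\in G_t,$$
with $\|v\|\le Ct^2$. By the maximum principle, the point lies in the hull of the part of this graph over $\partial G_t$.

Over the unit circle the graph lies in $\Gamma$. Over $\partial D(a,t\rho_a)$ it lies in $B\big((a,a\omega),C't\rho_a\big)$, by Lemma 4(2). Take these polydiscs, for all $a$ and $\omega$, as the sets $\phi_i(B)$. Then $B\subset\widehat Y$, and
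$$\sum_i\lambda_i=4C'N^{n-1}2^{-N/2}\sum_a\rho_a\le\tfrac12$$
when $N$ is large. ∎

**Lemma 6.** *There is a compact set $Z\subset B(0,2)$ of finite length with $B\subset\widehat Z$. For $0<s\le1$, it can be covered by $Cs^{-2}$ polydiscs of radius $s$.*

*Proof.* Define
$$Z_0=B(0,2),\qquad Z_{k+1}=\Gamma\cup\bigcup_i\phi_i(Z_k),\qquad Z=\bigcap_kZ_k.$$
The sets $Z_k$ decrease. They are compact because the sets $\phi_i(Z_0)$ accumulate only on $\Gamma$. Lemma 5 and induction give $B\subset\widehat{Z_k}$ for every $k$. By upper semicontinuity, $B\subset\widehat Z$.

The images of $\Gamma$ under finite compositions of the $\phi_i$, including the identity, have total length at most $2\mathcal H^1(\Gamma)$. For each $k$, the rest of $Z$ is covered by the images of $Z_0$ under $k$-fold compositions. The radii of these sum to at most $2^{1-k}$. Thus the rest of $Z$ has length zero.

A point outside $\Gamma$ lies in only finitely many $\phi_i(Z_0)$, so $Z\subset\Gamma\cup\bigcup_i\phi_i(Z)$. Let $\nu(s)$ be the least number of polydiscs of radius $s$ covering $Z$. The set $\Gamma$ and all pieces with $\lambda_i<s$ lie within $2s$ of $\Delta$. Hence
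$$\nu(s)\le Cs^{-2}+\sum_{\lambda_i\ge s}\nu(s/\lambda_i).$$
Since $\sum\lambda_i^2\le\frac14$, the finite number $S=\sup_{\sigma\le s\le1}s^2\nu(s)$ satisfies $S\le C+S/4$. So $S$ is bounded independently of $\sigma>0$. ∎

Small copies of $Z$ let us cut any set of finite length into small pieces without losing its hull.

**Lemma 7.** *Let $K$ be compact of finite length, and let $\varepsilon>0$. There are a compact set $K'$ and a finite family $\mathcal B$ of polydiscs of equal radius, centred on $K$, such that:*

1. *$K\subset\widehat{K'}$ and $\mathcal H^1(K'\setminus K)<\varepsilon$;*
2. *$K'$ is a finite disjoint union of compact sets of diameter less than $\varepsilon$;*
3. *$\mathcal B$ covers $K'\setminus K$, and its radii sum to less than $\varepsilon$.*

*Proof.* For fixed $r>0$, the difference set $K-rZ$ has volume zero. Indeed, cover $K$ by polydiscs of radii $s_i\le\sigma$, with $\sum s_i$ bounded independently of $\sigma$. By Lemma 6, the volume of $K-rZ$ is at most $C_r\sum s_i^{2n-2}$. Since $n\ge2$, this tends to $0$ with $\sigma$.

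By Eilenberg's inequality, almost every level hyperplane of each real coordinate meets $K$ in a finite set. Choose finitely many such hyperplanes that cut a cube containing $K$ into cells of diameter less than $\varepsilon$. Let $y_1,\dots,y_q$ be the points of $K$ on these hyperplanes.

Take $r$ so small that the polydiscs $B(y_l,3r)$ are disjoint, and let $\mathcal B$ consist of them. Choose $y_l'\notin K-rZ$ with $\|y_l'-y_l\|\le r/8$. Then $y_l'+rZ$ misses $K$ and lies in $B(y_l,3r)$. Its hull contains $B(y_l,r/8)$. For sufficiently small $r$, the set
$$K'=\Big(K\setminus\bigcup_l\operatorname{int}B(y_l,r/8)\Big)\cup\bigcup_l(y_l'+rZ)$$
has all three properties. ∎

*Proof of Theorem B.* The first assertion follows from the second with $K=Z$.

Put $K_0=K$. Obtain $K_j$ and $\mathcal B_j$ from $K_{j-1}$ by Lemma 7, with parameter $\varepsilon_j$. Write $\tau_j=\sum_{i>j}\varepsilon_i$. Choose the parameters successively so small that $\tau_0<\varepsilon$ and, for $j\ge1$:

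- $\tau_j$ is less than the radius of each polydisc in $\mathcal B_j$;
- $3\tau_j$ is less than the distance between any two pieces of $K_j$.

Let
$$X=\bigcap_j\overline{\bigcup_{i\ge j}K_i}.$$
We have $K\subset\widehat{K_j}$ for every $j$, so upper semicontinuity gives $K\subset\widehat X$. Every point of $X$ is within $\tau_j$ of $K_j$. Hence the components of $X$ have diameter at most $\varepsilon_j+2\tau_j$ for every $j$, and $X$ is totally disconnected.

Suppose $x\in X$ lies in none of the doubles of the polydiscs in the families $\mathcal B_i$, $i>j$. For $l>j$, a point of $K_l$ within $\tau_l$ of $x$ then lies in no member of $\mathcal B_{j+1},\dots,\mathcal B_l$, so it belongs to $K_j$. Letting $l\to\infty$ gives $x\in K_j$.

Thus $X\setminus K_j$ is covered by polydiscs whose radii sum to at most $2\tau_j$. It follows that $X\setminus\bigcup_jK_j$ has length zero, and
$$\mathcal H^1(X\setminus K)\le\sum_{j\ge1}\mathcal H^1(K_j\setminus K_{j-1})<\varepsilon.$$

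Finally, through each isolated point of $X$ add a tiny Cantor set of length zero. Place these in disjoint isolating balls whose radii tend to zero. The enlarged set is compact, perfect and totally disconnected, and it keeps the required properties. ∎

## 5. Proof of Theorem C

We adapt Wermer's series of square roots [W2]. Each square root doubles the number of sheets. We multiply it by a function that vanishes on almost the whole length of the boundary, so that the doubling adds very little length.

Let $\pi(z,w)=z$. The following lemma, a form of Wermer's subharmonicity theorem, bounds hulls from above.

**Lemma 8.** *Let $Y\subset\mathbb C^2$ be compact, and let $\Omega\subset\mathbb C$ be a connected open set not contained in $\pi(\widehat Y)$. If $P$ is holomorphic on $\Omega\times\mathbb C$ and vanishes on the part of $Y$ over $\Omega$, then it vanishes on the part of $\widehat Y$ over $\Omega$.*

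*Proof.* Let $\mu(z)$ be the maximum of $|P|$ on the fibre of $\widehat Y$ over $z$, with value $0$ for an empty fibre. This function is upper semicontinuous.

Rossi's local maximum principle [Ro] says that a compact set $E\subset\widehat Y$ lies in the hull of the union of $E\cap Y$ and the boundary of $E$ relative to $\widehat Y$. Apply it to the part of $\widehat Y$ over a closed disc in $\Omega$, and to the functions $Pe^{q(z)}$ with $q$ a polynomial. It shows that $\log\mu+\operatorname{Re}q$ satisfies the maximum principle on every such disc.

So $\log\mu$ is subharmonic or identically $-\infty$. It equals $-\infty$ on the nonempty open set $\Omega\setminus\pi(\widehat Y)$, hence everywhere. ∎

### The base

Let $D_0=\{|z|>1\}$, and let $f_0$ be given by Lemma 4 with $\varepsilon=\frac14$. Call the discs $D=D(a,\rho_a)$ the *children* of $D_0$, and put $D^*=\overline D(a,2\rho_a)$.

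Suppose a disc $D=D(b,r)$ and its enlargement $D^*$ have been constructed. Transplant Lemma 4 by $z=b+r/\zeta$. This gives a meromorphic function outside $\overline D$, together with children of $D$ and their enlargements. Take $\varepsilon$ so small that these enlargements lie in $D^*\setminus\overline D$ and have total diameter at most $\frac12\operatorname{diam}D^*$.

Enumerate the discs of all generations as $D_1,D_2,\dots$. Let $b_m$ be the centre of $D_m$, let $f_m$ be its function, and put $d_m=\operatorname{diam}D_m^*$. The closures $\overline{D_m}$ are pairwise disjoint, and $\sum_{m\ge1}d_m<\infty$. The compact set
$$K=\mathbb C\setminus\bigcup_{m\ge0}D_m$$
contains $\{|z|\le\frac34\}$. Each $f_m$ is Lipschitz on $K$, vanishes on $\partial D_m$, and is holomorphic and zero-free on $\operatorname{int}K$.

The enlarged children of a disc accumulate only on its boundary circle. Therefore
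$$\text{each point of $\partial K$ lies on some $\partial D_m$ or in infinitely many $D_m^*$.}\tag{4}$$
In particular, $\partial K$ has area zero.

Choose $1\le m_1<m_2<\cdots$ with $\sum_{m>m_j}d_m\le4^{-j}$. Define the connected open sets
$$\Omega_0=\mathbb C,\qquad\Omega_j=\mathbb C\setminus\bigcup_{m=0}^{m_j}\overline{D_m}.$$

### The series

Let $(a_j)$ be a dense sequence of distinct points of $\operatorname{int}K$. For positive constants $\eta_j,\varepsilon_j$ to be chosen, put
$$g_j=\eta_j\sum_{m=1}^{m_j+1}\frac1{z-b_m},\qquad u_j=\varepsilon_jf_0f_1\cdots f_{m_j}\sqrt{z-a_j}.$$
Allowing all choices of signs, define set-valued functions on $K$:
$$V_j=\sum_{i\le j}g_i+\sum_{i<j}\pm u_i,\qquad W_j=V_j\pm u_j,\qquad W=\sum_{i\ge1}(g_i\pm u_i).$$
Write $X(V)=\{(z,w):z\in\partial K,\ w\in V(z)\}$. Our set is $X=X(W)$.

We choose $\eta_1,\varepsilon_1,\eta_2,\varepsilon_2,\dots$ in this order. Each can be taken arbitrarily small. So at any step we may impose a positive bound on the sum of the supremum norms on $K$ of all later terms.

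We always require $g_j$ and $\{\pm u_j\}$ to be bounded by $2^{-j}$ on $K$, and to be $2^{-j}$-Lipschitz on $\partial K$ in the Hausdorff metric. This is possible because $a_j\notin\partial K$. Then $X$ is compact and $W$ is $2$-Lipschitz on $\partial K$.

**Choice of $\eta_j$.** We arrange that
$$\widehat{X(V_j)}\ \text{ misses the lines } z=b_m,\quad1\le m\le m_j+1.\tag{5}$$
Once (5) holds, we require all later terms to be so small that these lines also miss $\widehat X$ and every $\widehat{X(V_i)}$ with $i>j$. Upper semicontinuity permits this.

For $j\ge2$, the previous step already guarantees (5) for $m\le m_{j-1}+1$. Since $b_{m_{j-1}+1}\in\Omega_{j-1}$, the domain $\Omega_{j-1}$ is not contained in $\pi(\widehat{X(V_j)})$. For $j=1$ this last statement is trivial.

The finitely many centres $b_m$ still to be treated lie in $\Omega_{j-1}$. Near each of them, the $2^{j-1}$ branches $v$ of the formula for $V_j$ are meromorphic. Excluding finitely many values of $\eta_j$, we may assume that every branch has a pole at each of these centres.

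The polynomial $R(z,w)=\prod_v(w-v)$ has coefficients meromorphic on $\Omega_{j-1}$. By Weierstrass's theorem, choose $h$ holomorphic on $\Omega_{j-1}$ whose order at each point is the highest pole order of those coefficients. Then $hR$ is holomorphic on $\Omega_{j-1}\times\mathbb C$ and vanishes on $X(V_j)$ there.

At each centre under consideration, the coefficient $\pm\prod_vv$ has a pole of strictly higher order than every other coefficient. So $hR$ is a nonzero constant on the line $z=b_m$. Lemma 8 now gives (5).

**Choice of $\varepsilon_j$.** The branches of $V_j$ are holomorphic on a small disc about $a_j$ in $\operatorname{int}K$. In this disc choose a circle $\gamma_j$, centred at $a_j$ and of radius less than $1/j$, on which any two nonidentical branches differ by at least some $\sigma_j>0$.

Choose $\varepsilon_j$ so that $|u_j|\le\sigma_j/4$ on $\gamma_j$, and put
$$\tau_j=\min\Big(4^{-j},\ \tfrac12\min_{\gamma_j}|u_j|\Big)>0.$$
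Let $P_j(z,w)=\prod(w-v)$, where $v$ runs over the $2^j$ sign choices in $W_j$. Require all later terms to be so small that
$$|P_j|\le\tau_j^{\,2^j}\quad\text{on }X.\tag{6}$$
This completes the construction.

### The set $X$ has finite length

Put $n_m=2^{j-1}$, where $j$ is the least index with $m\le m_j$. On $\partial D_m$ all $u_i$ with $i\ge j$ vanish, so $W(z)$ has at most $n_m$ points there. By the choice of the $m_j$,
$$\sum_{m\ge1}n_md_m<\infty.$$

Suppose $E\subset\partial K$ has diameter at most $d$ and meets $\partial D_m$. Since $W$ is $2$-Lipschitz, the part of $X$ over $E$ is covered by $n_m$ bidiscs of radius $2d$.

Applied to short arcs, this shows that the part of $X$ over $\partial D_m$ has length at most $Cn_md_m$ for $m\ge1$, and finite length for $m=0$. Now apply it to $E=D_m^*\cap\partial K$. By (4), for every $L$ the rest of $X$ is covered by bidiscs whose radii sum to at most $2\sum_{m\ge L}n_md_m$. So the rest has length zero, and $\mathcal H^1(X)<\infty$.

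### The hull is nontrivial

For a polynomial $q$, the function $z\mapsto\max_{w\in W_j(z)}|q(z,w)|$ is continuous on $K$ and subharmonic on its interior. It therefore attains its maximum on $\partial K$. Letting $j\to\infty$ shows that $\widehat X$ contains the graph of $W$ over all of $K$. Hence $\widehat X\ne X$.

### The hull contains no disc

By construction, $\widehat X$ misses every line $z=b_m$. Lemma 8, with $P=1$ and $\Omega=D_m$ for each $m\ge0$, gives $\widehat X\subset K\times\mathbb C$.

Each coefficient $c$ of $P_j$ is Lipschitz on $K$ and holomorphic on its interior. Extend it to a compactly supported Lipschitz function on $\mathbb C$. Then $c=(\pi z)^{-1}*\bar\partial c$, where $\pi$ here is the number. The function $\bar\partial c$ is bounded, and it vanishes almost everywhere on $K$ because $\partial K$ has area zero. Restricting the convolution integral to $\{\operatorname{dist}(\cdot,K)>\delta\}$ and letting $\delta\to0$ approximates $c$ uniformly by functions holomorphic near $K$.

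By the Oka–Weil theorem, $P_j$ is thus a uniform limit of polynomials on $\widehat X$. So (6) holds on $\widehat X$, and
$$\operatorname{dist}(w,W_j(z))\le\tau_j\qquad\text{for all }(z,w)\in\widehat X\text{ and all }j.\tag{7}$$

By (7), each fibre of $\widehat X$ is covered by $2^j$ discs of radius $4^{-j}$, for every $j$, and so has no interior. A nonconstant analytic disc in $\widehat X$ would therefore have nonconstant first coordinate. It would contain the graph of a holomorphic function $\varphi$ over an open disc in $K$. That open disc contains some circle $\gamma_j$.

By (7), at each point of $\gamma_j$ some branch $v$ of $V_j$ satisfies
$$\operatorname{dist}(\varphi-v,\{\pm u_j\})\le\tfrac12|u_j|,\qquad\text{and hence}\qquad|\varphi-v|\le\tfrac38\sigma_j.$$
Distinct branches are at least $\sigma_j$ apart and $\gamma_j$ is connected, so the same $v$ works on the whole circle.

The continuous function $\varphi-v$ is then within $|u_j|/2$ of exactly one of the two values $\pm u_j$ at each point of $\gamma_j$. This selects a continuous branch of $u_j$, and hence of $\sqrt{z-a_j}$, on a circle centred at $a_j$. No such branch exists. This proves Theorem C. ∎
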